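# SHORT PANTS DECOMPOSITIONS OF CONGRUENCE SURFACES

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Guth asked how long the curves in a pants decomposition of an arithmetic surface of genus $g$ must be. The known bounds were of orders $\log g$ and $g$. We prove that the answer is $\log g$ for the modular curves $X(N)$, the surfaces of Buser–Sarnak, and the Shimura curves of full level over $\mathbf Q$. This follows from an inequality between pants length and diameter which holds for all real algebraic curves. We then prove the bound $O(\log^5 g)$, without assuming any real structure, for the principal congruence covers of an arbitrary closed arithmetic surface whose level is square-free and avoids a finite set of primes.

**0. Introduction and summary.** Let $X$ be a closed oriented Riemannian surface of genus $g\ge2$. A *pants decomposition* of $X$ is a system of $3g-3$ disjoint simple closed curves cutting it into spheres with three holes. The *pants length* $B(X)$ is the infimum, over all such systems, of the length of the longest curve.

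For hyperbolic $X$, Buser and Seppälä [BuSe] bounded $B(X)$ linearly in $g$, and Parlier [P1] improved the bound to $4\pi(g-1)$. Recently Parlier [P2] showed that the sum of the lengths can be made $O((g\log g)^{3/2})$. In the other direction, Guth, Parlier and Young [GPY] proved that on a Weil–Petersson random surface this sum is at least $g^{7/6-\varepsilon}$. Thus typically $B(X)\ge g^{1/6-\varepsilon}$.

The principal congruence covers of an arithmetic surface have systole of order $\log g$ ([BuSa], [KSV]). Guth [G] raised the problem of estimating their pants length, and pointed out the gap between the lower bound $\log g$ and the upper bound $g$. To our knowledge, no sublinear upper bound was known. Our results are as follows.

(A) For the modular curves $X(N)$, the Buser–Sarnak surfaces, and the Shimura curves of full level $N$ over $\mathbf Q$,
$$
\left(\tfrac43-o(1)\right)\log g\ \le\ B(X)\ \le\ \tfrac{256}{25}\log g+O(1)
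$$
(Theorem 2.1). This solves Guth's problem for these surfaces. It also shows that their least total pants length has order $g\log g$.

(B) The geometric reason is that $B(X)\le 6\operatorname{diam}X$ for every hyperbolic surface with an orientation reversing isometric involution (Theorem 1.1 and Corollary 1.2). Symmetric pants decompositions were studied in [BuSe], with a bound linear in $g$. We use curves which all cross the fixed set of the involution.

(C) A general congruence surface need not have such an involution. Nevertheless,
$$
c\log g\ \le\ B(X)\ \le\ C\log^5 g
$$
for the principal congruence covers of any closed surface whose Fuchsian group has algebraic entries, provided that the level is square-free and prime to a fixed integer (Theorem 3.1). The reflection of each pair of pants in the base lifts to the cover. These partial reflections present $X$ as a union of flat tori and spheres joined by tubes (sec. 4). Some of the tubes can then be used to fold each flat component onto itself (secs. 5 and 6).

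(D) We do not claim that the exponent $5$ is optimal. Congruence surfaces which have no real structure and are not of the form described in (C) are not treated.

**1. Surfaces with a reflection.** A *reflection* of $X$ is an orientation reversing isometric involution with a fixed point. Its fixed set, the *mirror*, is a union of disjoint simple closed geodesics.

**1.1. Theorem.** *Let $X$ be a closed oriented Riemannian surface of genus $\ge2$ with a reflection $\sigma$. If every point is within distance $R$ of the mirror $M$, then $B(X)\le4R$. More precisely, for every $\varepsilon>0$ there is a pants decomposition whose curves have length at most $4R+\varepsilon$ and meet $M$ exactly twice each.*

**Proof.** The quotient $\bar X=X/\sigma$ is a compact surface, possibly nonorientable, with geodesic boundary $M$. Triangulate it by convex geodesic triangles of diameter less than $\varepsilon/4$. Join each interior vertex to $M$ by a shortest path.

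These paths are geodesics orthogonal to $M$. If two of them meet, then one contains the other, since otherwise one could be shortened by rounding a corner. So their union consists of disjoint arcs of length at most $R$, each meeting $M$ only at one end. Call these arcs *slits*.

The slits divide the triangles into convex polygons, which we triangulate by diagonals. In the new triangulation all edges are shorter than $\varepsilon/4$, and every vertex lies on $M$ or on a slit.

Remove a thin neighbourhood of the union of $M$ and the slits. This neighbourhood is a collar of $M$. The edges not contained in $M$ or in a slit cut the remainder into truncated triangles. Extend these edges through the collar by disjoint paths running alongside the slits. We obtain disjoint arcs with both ends on $M$, each of length at most $2R+\varepsilon/2$. They cut $\bar X$ into discs. The boundary of each disc consists of at most three arc sides, alternating with segments of $M$.

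The preimage in $X$ of each arc is a simple closed curve of length at most $4R+\varepsilon$ which meets $M$ twice. The preimage of each disc is its double along the segments of $M$, which is a sphere with at most three holes.

Now erase the contractible curves. This fills some holes with discs, and the complement of the remaining curves consists of annuli and pairs of pants. Keeping one curve from each isotopy class gives the required decomposition. $\square$

**1.2. Corollary.** *If a closed hyperbolic surface $X$ has an orientation reversing isometric involution $\sigma$, then $B(X)\le6\operatorname{diam}X$.*

**Proof.** By Theorem 1.1 we may assume that $\sigma$ has no fixed points. A shortest one-sided closed curve in $X/\sigma$ is a geodesic of length $s=\min_x d(x,\sigma x)\le\operatorname{diam}X$. It is simple, because a double point would split off a shorter one-sided loop. Its preimage $\gamma$ is a simple closed geodesic of length $2s$. The involution rotates $\gamma$ by $s$ and interchanges its two sides.

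Cut $X$ along $\gamma$ and glue the two copies of $\gamma$ by $\sigma$. On the resulting surface $X'$, the involution is a reflection with mirror $\gamma$, and $R\le\operatorname{diam}X$. Apply Theorem 1.1 to $X'$. One recovers $X$ from $X'$ by a twist of length $s$ along $\gamma$. Each of our curves crosses $\gamma$ twice, so the twist increases its length by at most $2s$. $\square$

**1.3. Remark.** Doubling a system of arcs is a classical construction. The arcs used above are a variant of those dual to the cut locus of the boundary, cf. [BoE]. For the geometry of orientation reversing involutions with and without fixed points, see [CP].

**2. Modular curves and Shimura curves.** Let $\mathcal O\subset M_2(\mathbf R)$ be either $M_2(\mathbf Z)$ or an order in an indefinite quaternion division algebra over $\mathbf Q$. Call $\mathcal O$ *symmetric* if it is normalized by an element $w$ with $\operatorname{tr}w=0$ and $\det w<0$. The following orders are symmetric.

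(i) The order $M_2(\mathbf Z)$, with $w=\operatorname{diag}(1,-1)$.

(ii) The orders $\mathbf Z+\mathbf Zi+\mathbf Zj+\mathbf Zij$ of [BuSa], where $i^2=a>0$, $j^2=b$ and $ij=-ji$. Take $w=i$.

(iii) Every maximal order in an algebra of discriminant $d>1$. The primes dividing $d$ ramify in $\mathbf Q(\sqrt d)$, so this field embeds in the algebra. All maximal orders are conjugate, so $\mathcal O$ contains an element $w$ with $w^2=d$. This element normalizes each completion $\mathcal O_p$: for $p\nmid d$ it is a unit, and for $p\mid d$ the maximal order is unique.

Let $\Gamma(N)$ be the group of elements of $1+N\mathcal O$ with determinant $1$. Let $X(N)$ be the Riemann surface $\Gamma(N)\backslash\mathbf H$ with its cusps, if any, filled in. For large $N$ it has genus $g\ge2$, and we give it its hyperbolic metric.

**2.1. Theorem.** *Let $\mathcal O$ be symmetric. Then, as $N\to\infty$,*
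$$
\left(\tfrac43-o(1)\right)\log g\ \le\ B(X(N))\ \le\ \tfrac{256}{25}\log g+O(1).
\tag{1}
$$

**Proof.** The map $z\mapsto w\bar z$ is the reflection of $\mathbf H$ in a geodesic, and it normalizes $\Gamma(N)$. So it induces a reflection of $X(N)$. By Theorem 1.1, the upper bound follows from
$$
\operatorname{diam}X(N)\le\tfrac{64}{25}\log g+O(1).
\tag{2}
$$

We recall the standard spectral proof of (2). Put $X^\circ=\Gamma(N)\backslash\mathbf H$. Its area is $O(g)$. By [KiSa] and the Jacquet–Langlands correspondence [JL], the spectrum of its Laplacian on functions of mean zero lies in $[\frac14-\theta^2,\infty)$, where $\theta=\frac7{64}$. Hence the operator $A_t$ of averaging over circles of radius $t$ has norm at most $Ce^{-(1/2-\theta)t}$ on such functions.

Outside the cusp regions bounded by horocycles of length $1$, the injectivity radius of $X^\circ$ exceeds some $\rho>0$ independent of $N$. Let $U,V$ be discs of radius $\rho$ with centres outside these regions, and let $\alpha$ be their common area. If $d(U,V)>t$, then
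$$
0=\langle A_t1_U,1_V\rangle\ \ge\ \frac{\alpha^2}{\operatorname{area}X^\circ}-C\alpha\,e^{-25t/64}.
$$
Therefore $t\le\frac{64}{25}\log g+O(1)$. This proves (2) if there are no cusps.

If there are cusps, the inclusion $X^\circ\to X(N)$ does not increase distances, by the Schwarz lemma. In the standard local coordinate, each filled cusp region is the disc $|\zeta|\le e^{-2\pi}$ inside the embedded disc $|\zeta|<e^{-\pi}$. By the Schwarz lemma again, it has bounded diameter in $X(N)$. So (2) holds in this case too.

For the lower bound, note that $B$ is at least the systole. In the cocompact case the systole is at least $\frac43\log g-O(1)$, by [BuSa] and [KSV]. For $\mathcal O=M_2(\mathbf Z)$, all traces in $\Gamma(N)$ are congruent to $2$ modulo $N^2$. Hence closed geodesics of $X^\circ$ have length at least $4\log N-O(1)$, while $g\le N^3$. Moreover, the cusps have disjoint neighbourhoods bounded by horocycles of length $N$. By Brooks' comparison theorem [Br], filling in cusps whose size tends to infinity decreases the systole by at most a factor $1+o(1)$. $\square$

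**2.2. Remarks.** (a) Theorem 1.1 requires no curvature assumption. So the bound $O(\log g)$ also holds if the cusps of $X^\circ$ are cut off along horocycles of length $1$ and replaced by rotationally symmetric caps of a fixed shape. The reflection survives, and the diameter is still $O(\log g)$.

(b) The value $\theta=7/64$ is valid over all number fields [BlBr]. Corollary 1.2 and the proof of (2) therefore give $B(X)\le16\log g+O(1)$ for every congruence surface $X$ which covers a fixed compact arithmetic orbifold and has a real structure.

**3. Congruence covers without symmetry.** Let $k\subset\mathbf R$ be a number field with ring of integers $O_k$. Let $\Gamma\subset SL_2(k)$ be a cocompact Fuchsian group without elliptic elements, and put $S=\Gamma\backslash\mathbf H$. Every closed arithmetic surface has this form.

Choose an integer $q$ such that $\Gamma\subset SL_2(O_k[1/q])$. For an ideal $\mathfrak n$ prime to $q$, let $\Gamma(\mathfrak n)$ be the kernel of reduction modulo $\mathfrak n$. Put $X=\Gamma(\mathfrak n)\backslash\mathbf H$, and let $g$ be its genus. From now on, positive constants $c,C$ and implied constants depend only on $\Gamma$ and $k$.

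**3.1. Theorem.** *For a suitable $q$ and every square-free ideal $\mathfrak n$ prime to $q$,*
$$
c\log g\ \le\ B(X)\ \le\ C\log^5g.
\tag{3}
$$

The lower bound is the usual systole estimate. A closed geodesic of length $t$ in $X$ gives an element $\gamma\ne1$ of the normal subgroup $\Gamma(\mathfrak n)$ whose word length in $\Gamma$ is $O(t)$. Clearing denominators in a nonzero entry of $\gamma-1$ gives a nonzero element of $\mathfrak n$ of norm at most $e^{Ct}$. Since $g\le C\,N(\mathfrak n)^3$, we get $t\ge c\log g$.

The upper bound will be proved in 6.2. We may assume that $g$ is large.

**3.2. Notation.** Fix a pants decomposition of $S$. Changing the metric of $S$ changes $B(X)$ by a bounded factor. We therefore use the following hyperbolic metric, keeping the covering $X\to S$ unchanged.

All cuffs have length $2$. Each pair of pants consists of two right-angled hexagons interchanged by a reflection. The sides of a hexagon are alternately *seams*, which are fixed by this reflection, and *rims*, which are halves of cuffs. The twists are chosen so that the vertices on the two sides of each cuff coincide.

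Cut $X$ along the preimages of the cuffs, and call the components *pieces*. Each piece covers a pair of pants and is tiled by hexagons. The cut splits each vertex of $X$ into two copies. Let $G$ be the disjoint union of the $1$-skeleta of the pieces, together with an edge, called a *rung*, between the two copies of each vertex.

For a set $W$ of vertices in a finite graph, $\partial W$ denotes the set of edges leaving $W$. The *expansion* of the graph is the minimum of $|\partial W|/|W|$ over nonempty sets containing at most half of the vertices.

**3.3. Proposition.** *For a suitable $q$ and large $g$, the following statements hold.*

*(a) The expansion of $G$ is at least $c$.*

*(b) Each piece $A$ has an involution $\sigma_A$ covering the reflection of the pair of pants below it. Its fixed set is a nonempty union of seams, called mirror seams. No hexagon has two mirror seams.*

*(c) Each hexagon of $A$ is joined to a hexagon with a mirror seam by a chain of at most $D=O(\log g)$ hexagons of $A$, in which consecutive hexagons share a seam.*

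**Proof.** We use the following theorem of Salehi Golsefidy and Varjú [SV]. Let $\Pi\subset GL_d(\mathbf Z[1/q])$ be a group with a fixed finite symmetric generating set. If the identity component of its Zariski closure is perfect, then the Cayley graphs of its reductions modulo square-free integers prime to $q$ have expansion bounded away from zero.

By restriction of scalars, this applies to any finitely generated nonelementary subgroup $\Pi\subset\Gamma$. Indeed, over $\mathbf C$ the Zariski closure lies in a product of copies of $SL_2$ and projects onto each factor. So its radical is trivial, and its identity component is semisimple. A square-free ideal prime to $q$ divides a square-free integer prime to $q$, and expansion passes to quotient groups. Hence the reductions of $\Pi$ modulo our ideals $\mathfrak n$ are expanders.

Take $\Pi=\Gamma$. The graph $G$ is the covering, induced by $X\to S$, of a fixed finite graph whose fundamental group maps onto $\pi_1(S)$. So its expansion is bounded below in terms of that of the Cayley graph. This proves (a).

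Next let $\Pi$ be the preimage in $\Gamma$ of the fundamental group of one pair of pants. Put the base point on a seam. Let $a,b\in\Pi$ represent the loops which follow this seam to one of its ends, go around the cuff, and return. The reflection sends these loops to their inverses. The matrix $w=ab-ba$ (Jørgensen's Lie product) satisfies, by the Cayley–Hamilton theorem,
$$
awa=w,\qquad bwb=w,\qquad \det w=2-\operatorname{tr}(aba^{-1}b^{-1}).
$$
Here $\det w\ne0$, since $a$ and $b$ have no common eigenvector. Enlarge $q$ so that $\det w$ is a unit of $O_k[1/q]$ for each of the finitely many pairs of pants.

Conjugation by $w$ inverts $a$ and $b$, and preserves $\Pi\cap\Gamma(\mathfrak n)$. Hence the reflection lifts to the corresponding piece, fixing a point above the base point. The square of the lift is a deck transformation with a fixed point, so the lift is an involution. It preserves no hexagon, and it fixes pointwise every seam that it preserves. All pieces above the same pair of pants are isomorphic, because $X\to S$ is regular.

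If a hexagon had two mirror seams, the rim between them and its image would form a closed geodesic of length $2$. The systole bound excludes this for large $g$. This proves (b).

Finally, expanders of bounded degree have logarithmic diameter. Applying this to the reductions of $\Pi$ gives (c). $\square$

**4. Tori and tubes.** A *grid surface* $T$ is a finite disjoint union of flat surfaces of two kinds:

(i) tori $\mathbf R^2/\Lambda$, where $\Lambda\subset\mathbf Z^2$ has finite index;

(ii) spheres $(\mathbf R^2/\Lambda)/\pm1$ with four cone points, where $\Lambda\subset2\mathbf Z^2$ has finite index.

It is tiled by unit squares. Choose disjoint pairs of vertices, none of which is a cone point. Remove the discs of radius $1/10$ around the chosen vertices, and join the two boundary circles of each pair by a flat cylinder of length $1$. Such a cylinder is a *tube*, and the two vertices are its *feet*.

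If the resulting surface $Y$ is connected and orientable, we call it a *tubed surface*. Its *graph* $\Sigma$ is the $1$-skeleton of $T$ with one additional edge for each tube. All degrees in $\Sigma$ are at most $5$.

**4.1. Proposition.** *In the situation of Proposition 3.3 there are a tubed surface $Y$ and a homeomorphism $Y\to X$ with the following properties.*

*(a) A closed curve of length $t$ in $Y$ is mapped to a curve homotopic to one of length at most $CDt$.*

*(b) The graph $\Sigma$ has between $6g-6$ and $12g-12$ vertices, and its expansion is at least $c/D$.*

**Proof.** *The grid surface.* For each geodesic $\gamma$ along which $X$ was cut, take the cylinder $\gamma\times[0,1]$, tiled by unit squares. Identify its boundary circles with the two copies of $\gamma$ in the boundaries of the pieces. The involutions $\sigma_A$ then act on the union of all these circles. Let $T$ be obtained from the cylinders by gluing each boundary point to its image.

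The gluing is isometric and reverses the boundary orientation. Each circle is either glued to another circle or folded onto a segment. In the second case the ends of the segment are ends of mirror seams, and they become cone points of angle $\pi$.

So a component of $T$ is either a cyclic chain of cylinders, which is a torus, or a chain folded at both ends, which is a sphere with four cone points. Thus $T$ is a grid surface. Its vertices and horizontal edges are the vertices and rims of the quotients $\bar A=A/\sigma_A$. Its vertical edges are the rungs.

*The tubes.* Each $\bar A$ is tiled by hexagons. Assign to each hexagon one of its seams, called its *exit*. If the hexagon has a mirror seam, this is its exit. Otherwise the exit leads to a hexagon whose shortest chain to a mirror seam is shorter. Following exits from any hexagon, one reaches a mirror seam after at most $D$ exits.

Call the remaining seams *free*. By 3.3(b), no mirror seam is free. Cutting $\bar A$ along its free seams gives discs. Each disc is a tree of hexagons with exactly one mirror seam on its boundary.

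Let $A'\subset\bar A$ be a thin neighbourhood of the union of the rims and the free seams. It consists of a collar of the rims and one band for each free seam. It is obtained from $\bar A$ by removing, from each of the above discs, a half-disc based on the mirror seam. Hence there is a homeomorphism $\bar A\to A'$ which fixes the rims and the free seams. It takes the union of the mirror seams to the part of $\partial A'$ outside the rims.

The piece $A$ is the orientation double cover of $\bar A$, with the two sheets glued along the mirror seams. Perform the corresponding construction on $A'$. The collar gives $\partial A\times[0,\frac12]$, with its inner boundary glued by $\sigma_A$ except where the bands are attached. Each band gives a tube. When the pieces are reassembled, the collars form the cylinders $\gamma\times[0,1]$. So $X$ is homeomorphic to the tubed surface $Y$ obtained from $T$ by attaching a tube at the two ends of each free seam.

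*Proof of (a).* Let $K\subset X$ be the union of the cutting geodesics and the preimages of the free seams. Each component of $X\setminus K$ is a disc made of two trees of hexagons joined along a mirror seam. Its intrinsic diameter is $O(D)$. Therefore a closed curve crossing $K$ in $m$ points is homotopic to a curve of length $O(Dm)$.

In $Y$, the graph $K$ consists of the circles $\gamma\times\{\frac12\}$, the vertical half-edges leading from them to the tubes, and two lines along each tube. The pair $(Y,K)$ is thus assembled from finitely many local patterns. Hence a noncontractible curve of length $t$ in $Y$ is homotopic to one crossing $K$ in $O(t)$ points. This proves (a).

*Proof of (b).* Let $\Sigma^+$ be $\Sigma$ with the exits added as edges. The quotient map $G\to\Sigma^+$ is onto, and is at most two-to-one on vertices and on edges. Since $G$ has $12g-12$ vertices, this gives the vertex count. By 3.3(a), it also shows that the expansion of $\Sigma^+$ is bounded below by a positive constant.

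Let $W$ be a set of vertices, and let $e$ be an exit with exactly one end in $W$. The hexagons whose chains of exits pass through $e$ form a tree. The boundary of the corresponding disc consists of $e$ and a path of rims and free seams joining the ends of $e$. This path must contain an edge of $\partial_\Sigma W$.

A given rim or free seam is a side of at most two hexagons, so it arises in this way for at most $2D$ exits. Consequently
$$
|\partial_{\Sigma^+}W|\le(2D+1)\,|\partial_\Sigma W|,
$$
which proves (b). $\square$

**5. Disjoint paths.** We need the following consequence of Haxell's theorem [H]. Let $\mathcal F_1,\dots,\mathcal F_m$ be finite families of nonempty sets, each set having at most $\ell$ elements. Suppose that for each nonempty $I\subset\{1,\dots,m\}$, no set of at most $2\ell|I|$ points meets every member of $\bigcup_{i\in I}\mathcal F_i$. Then there are pairwise disjoint sets $F_i\in\mathcal F_i$.

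Using such matching theorems to find disjoint paths in expanders is a known technique, cf. [AC].

**5.1. Lemma.** *Let $\Sigma$ be a graph with $n\ge3$ vertices, degrees at most $5$, and expansion at least $\eta$, where $0<\eta\le1$. Put*
$$
\ell=\lceil50\,\eta^{-1}\log n\rceil.
\tag{4}
$$
*Let $U_1,V_1,\dots,U_m,V_m$ be pairwise disjoint sets of at least $3\ell^2$ vertices each. Then there are pairwise vertex-disjoint paths from $U_i$ to $V_i$, $1\le i\le m$, each with at most $\ell$ vertices.*

**Proof.** Fix a nonempty $I$ and a set $Z$ of at most $2\ell|I|$ vertices. By Haxell's theorem it suffices to find, for one $i\in I$, a path from $U_i$ to $V_i$ which avoids $Z$ and has at most $\ell$ vertices.

Put $r=\lceil21\eta^{-1}\log n\rceil$, so that $2r+1\le\ell$. Start with $E=\emptyset$, and let $\Sigma'$ be the graph obtained by deleting $Z\cup E$. Suppose that some ball of radius $r$ in $\Sigma'$ has at most $n/2$ vertices. Then some smaller concentric ball $W$ has fewer than $\eta|W|/4$ boundary edges in $\Sigma'$. Otherwise the balls would grow by a factor at least $1+\eta/20$ at each step, whereas $(1+\eta/20)^r\ge n$. Add $W$ to $E$, and repeat as long as possible.

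At every stage
$$
|\partial_\Sigma E|\le\tfrac{\eta}{4}|E|+5|Z|.
$$
If $|E|\le2n/3$, then also $|\partial_\Sigma E|\ge\eta|E|/2$, and hence
$$
|E|\le20\,\eta^{-1}|Z|\le\ell^2|I|\le n/6.
\tag{5}
$$
The last inequality holds because the sets $U_i,V_i$ are disjoint. Each step adds at most $n/2$ vertices, so by induction (5) holds throughout.

At the end, all balls of radius $r$ in $\Sigma'$ have more than $n/2$ vertices. Hence any two vertices of $\Sigma'$ are joined in $\Sigma'$ by a path with at most $\ell$ vertices. Since $|Z\cup E|<3\ell^2|I|$, there is an $i\in I$ such that both $U_i$ and $V_i$ meet $\Sigma'$. $\square$

**6. Folding.** A large flat torus has a reflection up to bounded distortion, but most of its points are far from the mirror. Joining symmetric points by tubes creates new components of the mirror. We will assemble such tubes from those already present.

**6.1. Proposition.** *Let $Y$ be a tubed surface whose graph has $n\ge3$ vertices and expansion at least $\eta$, where $0<\eta\le1$. Define $\ell$ by (4). Then $Y$ can be cut along disjoint simple closed curves into parts of genus zero, each having $O(\ell^2)$ boundary curves of total length $O(\ell^2)$. The implied constants are absolute.*

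**Proof.** *Step 1: a coarse grid.* Consider a component $T_0$ of $T$, with lattice $\Lambda$. Choose a reduced basis $u,v$ of $\Lambda$. Thus $|u|\le|v|$, and the angle between them lies in $[\pi/3,2\pi/3]$. Let $m_1,m_2$ be the least positive even integers such that
$$
|u|/m_1\le100\ell,\qquad |v|/m_2\le100\ell.
$$
The vectors $u/m_1$ and $v/m_2$ define a tiling of $T_0$ by parallelograms, which we call the *coarse grid*.

The map $\iota(su+tv)=-su+tv$ induces an orientation reversing involution of $T_0$ preserving the coarse grid. Its fixed set is a union of coarse edges. Topologically, $T_0$ is the double of $T_0/\iota$, which is an annulus if $T_0$ is a torus, and a disc otherwise.

Call a coarse vertex or edge *interior* if it is not contained in the fixed set. If $m_1=2$, there are no interior vertices. If $m_1\ge4$, then $m_2\ge4$, and both sides of the parallelograms are longer than $50\ell$. In that case distinct coarse vertices in $\mathbf R^2$ are at distance at least $50\ell$. So the discs of radius $2\ell$ around the interior vertices are embedded and disjoint. Each contains at least $3\ell^2$ vertices of $\Sigma$.

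*Step 2: joining symmetric vertices.* Apply Lemma 5.1 to the discs around all pairs $z,\iota z$ of interior vertices, in all components at once. We get disjoint simple paths in $\Sigma$, one for each pair. Each path uses a tube, since its ends are more than $\ell$ apart in $T$. Discard the portions before its first tube and after its last one. The path then has the form
$$
\tau_1\,\alpha_1\,\tau_2\,\cdots\,\alpha_{s-1}\,\tau_s,
\tag{6}
$$
where the $\tau_j$ are tubes and the $\alpha_j$ are edge paths in $T$.

Its ends $x,x'$ are within $3\ell$ of $z,\iota z$. Move these two coarse vertices to $x,x'$, keeping the coarse edges straight. When this is done for all pairs, the cells remain convex quadrilaterals, and the combinatorics of the coarse grid is unchanged. We still denote its involution by $\iota$.

The arcs $\alpha_j$ of all the paths are disjoint. Enclose them in disjoint thin discs $\Delta_j\subset T$, each of which also contains the small discs around the vertices of $\alpha_j$. Cut $Y$ along all the curves $\partial\Delta_j$ and along the middle circles of all tubes not used in the paths. Cap every resulting boundary circle with a disc, and call the new surface $Y'$.

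The tubes of a path (6), together with the portions of $Y$ lying in its discs $\Delta_j$, become a single annulus in $Y'$. So $Y'$ is $T$ with one annulus attached at each pair $x,x'$. Since $Y$ is orientable and $\iota$ reverses orientation, each component of $Y'$ is the double of $T_0/\iota$ with a hole made at every interior vertex.

*Step 3: the curves.* For each interior coarse edge $e$, form a closed curve from $e$ and $\iota e$. At an end on the fixed set they already meet. At an interior end, join them by an arc through the attached annulus. The four arcs in one annulus can be chosen disjoint, because $\iota$ reverses the cyclic order of the edges.

These curves are simple and disjoint. They cut $Y'$ into the doubles of the cells of $T_0/\iota$, truncated at their interior corners. Each such double is a sphere with at most four holes.

We now move the curves off the caps, so that they lie in $Y$. In the annulus coming from (6), take four parallel copies of a simple arc which follows the path and avoids the caps. Connect them to the coarse edges in collars of the two end circles. The resulting arcs have length $O(\ell)$.

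In $T$, first perturb the coarse edges so that they avoid the small discs around vertices other than their own ends. This can be done so that each has length $O(\ell)$ and crosses the $1$-skeleton transversally in $O(\ell)$ points. Then push each crossing with an arc $\alpha_j$ along that arc and past its terminal end. These pushes form an isotopy of $T$, so the curves remain simple and disjoint. Each push adds length $O(\ell)$. Thus every curve now lies in $Y$ and has length $O(\ell^2)$.

*Step 4: the parts.* Cut $Y$ along the curves of Steps 2 and 3. Each part is one of the above spheres with some caps removed, so it has genus zero. Its boundary curves are of three kinds.

(i) There are at most four curves from Step 3, each of length $O(\ell^2)$.

(ii) There are curves from Step 2 lying within distance $O(\ell)$ of its two coarse cells. This region of $T$ contains $O(\ell^2)$ vertices, and the arcs $\alpha_j$ are disjoint. So the number and the total length of these curves are $O(\ell^2)$.

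(iii) There are curves from Step 2 lying on the at most four annuli which the part meets. Their number and total length are $O(\ell)$.

This proves the proposition. $\square$

**6.2. Proof of Theorem 3.1.** Apply Proposition 6.1 to the tubed surface of Proposition 4.1. Since $\eta^{-1}=O(D)$ and $n=O(g)$, we have $\ell=O(D\log g)$.

Transfer the curves to $X$. Erase the contractible ones, keep one curve from each remaining isotopy class, and replace it by its geodesic. Each complementary subsurface $F$ is isotopic to one of the original parts with some holes filled by discs. By the Gauss–Bonnet formula and Proposition 4.1(a),
$$
\operatorname{area}F=O(\ell^2),\qquad \operatorname{length}\partial F=O(D\ell^2).
$$

By [P1], Theorem 1.1, a compact hyperbolic surface $F$ with geodesic boundary has a pants decomposition all of whose curves have length at most $\max(\operatorname{length}\partial F,\operatorname{area}F)$. Applying this to every $F$, and using $D=O(\log g)$, we obtain
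$$
B(X)=O(D\ell^2)=O(D^3\log^2g)=O(\log^5g).\qquad\square
$$
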